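\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\bL}{\mathsf L}
\newcommand{\bM}{\mathsf M}
\newcommand{\bP}{\mathsf P}
\newcommand{\bT}{\mathsf T}

\begin{document}
\title{The Capacity of Tandem Duplication\\ of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem duplication places a copy of a substring next to the original. The capacity of a tandem duplication system is the exponential growth rate of the set of strings that descend from a seed. Jain, Farnoud, and Bruck found it for duplications of length at most three and left longer duplications open. We prove that, over every alphabet, the number of descendants of length $n$ determines the capacity to within $O(\log\log n/\log n)$. The constant depends only on the seed. The estimate holds for every bound $k$ on the duplication length that is at least the length of the seed, and also when there is no bound. Three consequences follow. The capacity of unrestricted tandem duplication is computable. It is the limit of the bounded capacities, so long duplications add vanishingly little generating power. It is also stable under a small rate of point mutations. For the first open case, the ternary seed $012$ with $k=4$, we show that the capacity lies between $0.978$ and $0.9964$, and that $k=5$ gives the same system. The upper bound comes from an invariant with values in the modular group. It shows that a fully expressive system need not have full capacity.
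\end{abstract}

\begin{IEEEkeywords}
Capacity, expressiveness, tandem duplication, computability, random partitions, modular group.
\end{IEEEkeywords}

\section{Introduction}
Repeated sequences make up much of the human genome~\cite{Lander}. One of their sources is \emph{tandem duplication}, which turns a string $uvw$ into $uvvw$. Farnoud, Schwartz, and Bruck~\cite{FSB} asked how much diversity this operation can create from a short \emph{seed}. They measured diversity by \emph{capacity}, the exponential growth rate of the set of descendants, and gave a lower bound for duplications of unrestricted length.

Jain, Farnoud, and Bruck~\cite{JFB} considered duplications of length at most $k$. For $k\le3$ they showed that the descendants form a regular language, and they obtained the capacity from a finite automaton. They posed its calculation for $k>3$ as a problem. Their method cannot be extended, because the language of a seed such as $012$ is no longer regular~\cite{LMS,ER}.

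Counting descendants of a fixed length gives lower bounds on the capacity, since descendants can be concatenated. The difficulty is to know when these bounds are close to the truth. A duplication can copy a stretch of any length, and the two copies then evolve separately. It is therefore conceivable that new generating power appears at every scale, in a way that no finite count can foresee.

Our main result, Theorem~\ref{thm:main}, rules this out. We take the derivation of a long string apart and reassemble it into many short derivations from the same seed, at a small loss in length and in information. The next example shows the basic step.

\begin{exm}
Cut $ACGTCA$ into three segments, $AC|GT|CA$. Duplicating $CGTC$ gives
\[AC|GT|CC|GT|CA.\]
The outer segments have not changed. The second $GT$ can be made from the first by a duplication of length $2$. Only $CC$ has to be produced from scratch. If the same duplication had covered many segments, there would still be just one new segment.\hfill$\square$
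\end{exm}

The example suggests that we want many cuts inside long duplications and few inside short ones. Cuts are themselves copied, however, so they tend to accumulate. We control them by a random rule that occasionally rebuilds a region and erases its cuts.

The theorem implies that all of these capacities are computable, and that the bounded ones converge to the unrestricted one (Corollary~\ref{cor:limit}). Its proof also shows that rare substitutions change the unrestricted capacity very little, even when later duplications amplify them (Corollary~\ref{cor:noise}).

The error term decays too slowly to give useful digits, so we treat the first open case separately. A system is \emph{fully expressive} if every string is a substring of one of its members. It was shown in~\cite{JFB} that full capacity requires full expressiveness, and that the ternary system with $k=4$ is fully expressive. Theorem~\ref{thm:tern} shows that its capacity is close to $1$ but smaller than $1$. Table~\ref{tab} collects the results. We do not obtain a closed form for any $k\ge4$, and we do not decide whether the ternary capacity equals $1$ for some $k\ge6$.

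\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$\Sigma$&$s$&$k$&Capacity&Reason\\\hline
arbitrary&arbitrary&$|s|\le k\le\infty$&computable&Theorem~\ref{thm:main}\\\hline
arbitrary&arbitrary&$\infty$&limit of the bounded capacities&Corollary~\ref{cor:limit}\\\hline
$\{0,1,2\}$&$012$&$3$&$\simeq0.876$&\cite{JFB}\\\hline
$\{0,1,2\}$&$012$&$4,5$&between $0.978$ and $0.9964$&Theorem~\ref{thm:tern}\\\hline
$\{0,1,2\}$&$012$&$6\le k\le\infty$&more than $0.978$&Theorem~\ref{thm:tern}\\\hline
\end{tabular}
\caption{Capacity of the system with seed $s$ and duplications of length at most $k$.}
\label{tab}
\end{table}

\paragraph*{Related Work}
The closest earlier papers are~\cite{FSB,JFB}. Unrestricted duplication goes back to the copying systems of Ehrenfeucht and Rozenberg~\cite{ER}. For each finite $k$ the language is context-free~\cite{LMS,ILS}. We use no grammar for Theorem~\ref{thm:main}, whose point is that it is uniform in $k$ and includes $k=\infty$. The unrestricted descendants of $012$ have been counted up to length $37$, and the data suggest growth like $3^n$~\cite{OEIS}. The number of duplications needed to produce a binary string is studied in~\cite{Alon}.

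Several of our tools are borrowed. Writing a substring one symbol at a time is the idea behind \cite[Theorem~4]{JFB}. Regions with geometrically distributed boundaries come from low-diameter decompositions~\cite{LS,Bartal}, and discarding the lightest of several layers is in the spirit of Baker~\cite{Baker}. The binary code in Section~\ref{sec:tern} is Pansiot's~\cite{Pansiot}; Shur~\cite{Shur} used it to study ternary squares. Bounding return probabilities by a superharmonic function is standard~\cite{Woess}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the main theorem and its corollaries. Section~\ref{sec:tern} treats the ternary alphabet, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be an alphabet of size $q\ge2$. Let $s$ be a seed of length $\sigma$ in which every symbol occurs; symbols missing from the seed would never appear. The \emph{length} of the duplication $uvw\to uvvw$ is $|v|$. For $1\le k\le\infty$, let $S_k$ be the set of strings obtained from $s$ by duplications of length at most $k$. Put $N_k(n)=|S_k\cap\Sigma^n|$ and
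\[\capc(S_k)=\limsup_{n\to\infty}\frac{\log_qN_k(n)}n .\]
For $n\ge3$ we write $\eta(n)=\ln\ln n/\ln n$.

A \emph{gap} of a string is a place between two adjacent symbols. Its position is the number of symbols to its left. The gap between the two copies of $v$ in $uvvw$ is the \emph{junction}. Every other gap of $uvvw$ lies inside the prefix $uv$ or inside the suffix $vw$. We regard it as a \emph{copy} of the corresponding gap of $uvw$.

\begin{lem}\label{lem:super}
Let $k\ge\sigma$. Then $N_k$ is nondecreasing, $N_k(a+b)\ge N_k(a)N_k(b)$, and
\[\capc(S_k)=\sup_{n\ge\sigma}\frac{\log_qN_k(n)}n .\]
\end{lem}
\begin{IEEEproof}
Duplicating the first symbol is injective. We may duplicate $s$ and let the two copies evolve separately, so $S_k$ is closed under concatenation. The formula follows from Fekete's lemma.
\end{IEEEproof}

\section{Capacity for Arbitrary Duplication Lengths}\label{sec:main}
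Throughout this section $\sigma\le k\le\infty$. All constants, including those hidden in $O(\cdot)$, depend only on $s$.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $\sigma\le k\le\infty$ and all $n\ge\max\{\sigma,3\}$,
\[0\le\capc(S_k)-\frac{\log_qN_k(n)}{n}\le C\,\frac{\ln\ln n}{\ln n}.\]
\end{thm}

The proof has three parts. We show that a substring can be produced from scratch at linear cost. We then cut each derivation so that little has to be produced in this way. Finally we count the strings whose derivations can be so cut.

\subsection{Producing a Substring}
\begin{lem}\label{lem:embed}
There is an integer $c$ such that every nonempty substring $y$ of a member of $S_k$ is a substring of a member of $S_k$ of length at most $c|y|$. For $k=\infty$ the conclusion holds for every nonempty string $y$.
\end{lem}
\begin{IEEEproof}
Call a member of $S_k$ that contains $y$ a \emph{host} of $y$. Say that $y$ is \emph{built} from $y_0$ if it is obtained from $y_0$ by steps of two kinds:
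\begin{itemize}
\item a duplication of length at most $k$;
\item attaching at either end a symbol that already occurs within distance $k$ of the new position.
\end{itemize}

We claim that a host of $y_0$ can then be turned into a host of $y$ by adding at most $(2q+1)|y|$ symbols. Steps of the first kind are performed inside the host and add at most $|y|$ symbols in total. To attach $a$ on the right, duplicate the suffix of the current substring that begins at its last $a$. If this suffix has length $d$, charge the cost to the $d$ symbols that follow that $a$, ending with the new one. For a fixed $a$, no symbol of $y$ is charged twice. Hence right attachments cost at most $q|y|$. The same holds on the left, which proves the claim.

First suppose $|y|\le k$ and $k\ge\sigma+q$. Let $\pi$ list the symbols missing from $y$, followed by the other symbols in the order of their first occurrence in $y$. If the $r$th symbol from the end of $\pi$ occurs in $y$, it first does so at a position at most $|y|-r+1$. These two occurrences are at distance at most $|y|$ in $\pi y$. So $s\pi y$ is built from $s$, and $y$ has a host of length at most $c_1|y|$ for some constant $c_1$. This settles $k=\infty$. There are only finitely many pairs $(k,y)$ with $|y|\le k<\sigma+q$, and we enlarge $c_1$ to cover those for which a host exists.

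Now suppose $|y|>k$, and follow an occurrence of $y$ backwards through a derivation. Let the current substring $y'$, with $|y'|>k$, lie in $uvvw$. If it lies in $uv$ or in $vw$, it is already a substring of $uvw$. Otherwise $y'=y_1y_2$, where $y_1$ is a suffix of $uv$ and $y_2$ is a prefix of $vw$. There are three cases.
\begin{enumerate}
\item If $|y_1|,|y_2|\ge|v|$, then $y'$ arises by a duplication from a substring of $uvw$. Continue with that substring.
\item If exactly one $y_i$ has length at least $|v|$, then $y'$ is built from $y_i$ by attachments. Continue with $y_i$.
\item If both are shorter than $v$, then $y'$ is a substring of $vv$. Stop.
\end{enumerate}
We also stop when the length drops to $k$ or less, which happens at the seed at the latest. Either way the last substring has a host of length at most $(c_1+1)k$, and $y$ is built from it. Since $k<|y|$, the lemma follows from the claim.
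\end{IEEEproof}

\subsection{Cutting a Derivation}
We now let some gaps be marked as \emph{cuts}. The cuts divide a string into \emph{segments}. A \emph{history} of $x$ starts from $s$ without cuts, ends at $x$ with some cuts, and uses four kinds of moves.
\begin{itemize}
\item \emph{Growth}: a duplication of length at most $k$ inside one segment.
\item \emph{Crossing}: a duplication of length at most $k$ of a substring $v=v_0|v_1|\cdots|v_r$ with $r\ge1$ cuts inside it. The segments $u'v_0,v_1,\dots,v_{r-1},v_rw'$ are replaced by
\[u'v_0,\ v_1,\dots,v_{r-1},\ v_rv_0,\ v_1,\dots,v_{r-1},\ v_rw'.\]
\item \emph{Split}: an uncut gap becomes a cut.
\item \emph{Renewal}: some consecutive segments are replaced by consecutive segments with the same concatenation.
\end{itemize}
In a growth or a crossing, the junction is uncut, and every other gap is cut exactly when the gap it copies was cut.

The following segments are called \emph{roots}: the seed, the segment $v_rv_0$ of each crossing, and all segments output by renewals. Let $\Lambda$ be the total length of the roots. Let $\Gamma$ be the total number of segments output by moves other than growth. Thus a split contributes $2$ to $\Gamma$ and a crossing contributes $2r+1$.

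\begin{lem}\label{lem:cut}
There is a constant $C_1\ge1$ with the following property. For all integers $R\ge3$ and $n\ge R^2$, every $x\in S_k\cap\Sigma^n$ has a history in which
\begin{equation}\label{eq:good}
\Lambda\le C_1n/R,\qquad \Gamma\le C_1n/R^2,
\end{equation}
and all segments have length at most $M=\lceil C_1R^{6R}\ln n\rceil$.
\end{lem}
\begin{IEEEproof}
Fix a derivation of $x$. The lengths of its duplications sum to less than $n$. The $R$ intervals $(R^{3i+1},R^{3i+4}]$ with $0\le i<R$ are disjoint. So for one of them, say $(\ell,L]$, the duplications with lengths in the interval have total length at most $n/R$. Call these duplications \emph{medium}, the shorter ones \emph{short}, and the longer ones \emph{long}. Put
\[K=R^2\ell=L/R,\qquad \delta=\frac RK=\frac1{R\ell}\le\frac1{R^2}.\]

We construct a random history. Each duplication $uvw\to uvvw$, of length $j=|v|$, is handled in a \emph{round} of three steps. All random choices are independent.
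\begin{enumerate}
\item This step is taken only if the duplication is long.
\begin{enumerate}
\item With probability $1/R$, draw integers $X,Y\ge0$ with $\Pr(X\ge i)=\Pr(Y\ge i)=(1-1/K)^i$. Extend $v$ by $X$ symbols to the left and $Y$ to the right, as far as the string allows, and call the result $I$. Cut the gaps at the ends of $I$ and erase all cuts inside $I$. With the remaining probability, put $I=v$ and change nothing.
\item Choose a uniformly random residue modulo $K$, and cut every gap inside $I$ whose position has this residue.
\end{enumerate}
In the first outcome of (a), we record the whole step as at most two splits followed by one renewal of $I$. In the second, we record it as a sequence of splits.
\item Perform the duplication, as a growth or a crossing.
\item With probability $\delta$, cut the junction.
\end{enumerate}

\emph{Part 1: Every gap is cut with probability at most $\delta$ after every step.}
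Steps 2 and 3 clearly preserve this. For Step 1, fix a gap $g$. Let $\rho$ be the probability that a renewal occurs and $g$ lies inside $I$. This event is independent of the past, so an old cut at $g$ is present and escapes erasure with probability at most $\delta(1-\rho)$. It suffices to show that Step 1 places a cut at $g$ with probability at most $\delta\rho$.

If $g$ is inside $v$, then $\rho=1/R$, and the probability is $1/K=\delta\rho$. Otherwise let $i\ge0$ symbols separate $g$ from $v$. Then $\rho=R^{-1}(1-1/K)^{i+1}$. The gap is an end of a renewed $I$ with probability $\rho/(K-1)$, and it is cut in (b) with probability $\rho/K$. The sum is at most $3\rho/K\le\delta\rho$.

\emph{Part 2: The expectations of $\Lambda$ and $\Gamma$.}
A crossing creates a root of length at most $j$. By Part 1, a short duplication is a crossing with probability at most $\ell\delta=1/R$, so it contributes at most $j/R$ to $\mathbb E\Lambda$. The medium duplications contribute at most $n/R$ together. For a long duplication, Step 1 ensures $|v_0|,|v_r|\le K$, so the crossing contributes at most $2K\le2j/R$. Its renewal contributes at most $(j+2K)/R\le2j/R$ in expectation. Hence
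\[\mathbb E\Lambda\le\sigma+5n/R=O(n/R).\]

For $\Gamma$, Step 1 contributes $O(1+\mathbb E|I|/K)=O(j/K)$ in expectation. Step 2 contributes at most $3r$, where $\mathbb Er\le\delta j$. Step 3 contributes $2\delta$ in expectation. Hence $\mathbb E\Gamma=O(\delta n)=O(n/R^2)$.

\emph{Part 3: Long segments are unlikely.}
Put $d_0=\sigma+2L$. We show that after each round, for any window of $d$ consecutive gaps,
\begin{equation}\label{eq:tail}
\Pr(\text{the window has no cut})\le(1-\delta)^{(d-d_0)/L}.
\end{equation}
This is trivial for $d\le d_0$. Let $d>d_0$ and use induction on the rounds. The seed has no such window.

A window of this size that has no cut after Step 1 had none before. Indeed, cuts are erased only inside a renewed $I$. A window containing a gap inside such an $I$ also contains an end of $I$ or $K$ consecutive gaps inside $I$, and so it contains a cut.

Now consider a window after the round. If it avoids the junction, it is a copy of a window of the previous string, and the induction hypothesis applies. If it contains the junction of a long duplication, it contains $K$ consecutive gaps inside a copy of $v$, and one of them is cut. In the remaining case it contains the junction and $j\le L$. If it occupies positions $g_1,\dots,g_2$, then it contains copies of the $d-j$ old gaps $g_1,\dots,g_2-j$. These must all have been uncut. Independently, Step 3 must have left the junction uncut. The probability is at most $(1-\delta)^{1+(d-j-d_0)/L}$, which proves \eqref{eq:tail}.

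Take $d=d_0+\lceil3(L/\delta)\ln n\rceil$. Since $L/\delta=R^4\ell^2\le R^{6R}$, we have $d=O(R^{6R}\ln n)$. There are at most $n^2$ pairs of a round and a window. So with probability at least $1-1/n$, all segments have length at most $d$ after every round. Within a round they then have length at most $2d$.

By Markov's inequality, each of $\Lambda$ and $\Gamma$ exceeds four times its expectation with probability at most $1/4$. Hence some outcome satisfies all three requirements.
\end{IEEEproof}

\subsection{Counting}
For $m\ge\sigma$, put
\[\alpha(m)=\max_{\sigma\le n\le m}\frac{\log_qN_k(n)}n\le1 .\]

\begin{lem}\label{lem:count}
Let $R\ge3$ and $n\ge R^2$, let $M$ be as in Lemma~\ref{lem:cut}, and let $m\ge\max\{\sigma,(4R+c)M\}$. The number of strings of length $n$ that have a history as in Lemma~\ref{lem:cut} is at most $q^{\alpha(m)n+O(n/R)}$.
\end{lem}
\begin{IEEEproof}
The segments of a history form an ordered forest, defined as follows.
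\begin{itemize}
\item A segment that grows has one child.
\item A segment that is split has its two parts as children.
\item In a crossing, each of $v_1,\dots,v_{r-1}$ has its two copies as children. The two outer segments are unaffected.
\item A segment removed by a renewal is a \emph{dead} leaf.
\end{itemize}
The other leaves are the final segments of $x$, and we call them \emph{live}. The roots of this forest are the roots defined above.

The \emph{record} of a vertex is the concatenation, in order, of the leaves below it. By induction from the leaves, the record is obtained from the vertex by duplications of length at most $k$. The dead leaves have the same total length as the outputs of the renewals. So the records of the roots have total length at most $n+\Lambda$.

\emph{Step 1: Making the records short.}
Suppose the record of a root is longer than $4RM$. In its tree, choose a vertex whose record is longer than $2RM$ but none of whose children has such a record. It is not a leaf and has at most two children. So its record has length at most $4RM$, and it is not the root. Insert a renewal that replaces this segment by itself as soon as it is created.

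Its subtree becomes a separate tree, with a record of length at most $4RM$. The old record becomes shorter by at least $2RM-M\ge RM$. After at most $(n+\Lambda)/(RM)$ such changes, all records have length at most $4RM$. Each change adds at most $M$ to $\Lambda$ and $1$ to $\Gamma$. Thus we still have $\Lambda=O(n/R)$ and $\Gamma=O(n/R^2)$.

\emph{Step 2: Encoding $x$.}
Discard the trees without live leaves. Order the others by where their live leaves first appear in $x$. Each root $y$ is a substring of a member of $S_k$, so by Lemma~\ref{lem:embed} it has a host of length at most $c|y|$. Inside this host, perform the duplications that turn $y$ into its record. The result is a member of $S_k$ of length at most $4RM+cM\le m$. Let $H$ be the concatenation of these strings. Then
\[|H|\le n+(c+1)\Lambda=n+O(n/R).\]

The string $x$ is determined by the following data:
\begin{enumerate}
\item the positions in $H$ where the constituent strings end, and where the live leaves begin and end;
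\item the constituent strings themselves;
\item the \emph{arrangement}, which tells which final segments of $x$ lie in a common tree, and in what order they occur as leaves of that tree.
\end{enumerate}
There are at most $\Gamma+1$ live leaves. So the first item consists of three sets of $O(n/R^2)$ positions among $O(n)$, and it takes $q^{O(n\ln R/R^2)}$ values. Given the first item, the second takes at most $q^{\alpha(m)|H|}$ values. It remains to show that there are $2^{O(n/R^2)}$ arrangements.

\emph{Step 3: Counting arrangements.}
View the current segments as a list and ignore growth, which does not affect the arrangement. The $i$th remaining move replaces $a_i$ consecutive entries, starting at position $p_i$, by $b_i$ entries. We have $\sum b_i=\Gamma$ and $\sum a_i\le\Gamma+1$. The types of the moves and the numbers $p_i,a_i,b_i$ determine the arrangement.

If $p_{i+1}+a_{i+1}\le p_i$, moves $i$ and $i+1$ act on disjoint entries. Exchanging them, with the position adjusted, preserves the arrangement and lowers $(p_1,p_2,\dots)$ lexicographically. We may therefore assume that all the numbers
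\[e_i=p_i-p_{i-1}+a_i,\qquad\text{where }p_0=0,\]
are positive. Their sum is the last $p_i$ plus $\sum a_i$, which is at most $2\Gamma+2$. There are $2^t$ sequences of positive integers with sum at most $t$. So the types and the sequences $(a_i)$, $(b_i)$, $(e_i)$ can be chosen in $2^{O(n/R^2)}$ ways, and they determine $(p_i)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Lemma~\ref{lem:super}. For the second, let $m$ be large and put
\begin{equation}\label{eq:R}
R=\Big\lfloor\frac{\ln m}{20\ln\ln m}\Big\rfloor,\qquad\text{so that}\qquad R^{6R+1}\le m^{0.35}.
\end{equation}
If $m<n\le e^{\sqrt m}$, then $n\ge R^2$ and $(4R+c)M=O(m^{0.85})\le m$. Lemmas~\ref{lem:cut} and~\ref{lem:count} give $\frac1n\log_qN_k(n)\le\alpha(m)+O(1/R)$. With $m'=\lfloor e^{\sqrt m}\rfloor$, this says
\[\alpha(m')\le\alpha(m)+O(\eta(m)).\]
For large $m$ we have $m'>m$ and $\eta(m')\le\eta(m)/2$. Iterating, summing the geometric series, and using Lemma~\ref{lem:super}, we obtain
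\[\capc(S_k)\le\alpha(m)+O(\eta(m)).\]

Given a large $n$, take $m=\lfloor\sqrt n\rfloor$, and let the maximum in $\alpha(m)$ be attained at $j\le m$. By Lemma~\ref{lem:super}, $N_k(n)\ge N_k(j)^{\lfloor n/j\rfloor}$. So $\frac1n\log_qN_k(n)\ge\alpha(m)-n^{-1/2}$. Since $\eta(m)=O(\eta(n))$, the theorem follows for large $n$. The meaning of ``large'' depends only on $s$, so the remaining $n$ are covered by increasing $C$.
\end{IEEEproof}

\subsection{Consequences}
\begin{cor}\label{cor:limit}
For $\sigma\le k\le\infty$, the capacity of $S_k$ is a computable real number. Moreover, for finite $k\ge\max\{\sigma,3\}$,
\[0\le\capc(S_\infty)-\capc(S_k)\le C\,\frac{\ln\ln k}{\ln k}.\]
\end{cor}
\begin{IEEEproof}
Duplications increase length, so $N_k(n)$ can be found by a finite search. Theorem~\ref{thm:main} says which $n$ achieves a given accuracy. A string of length $k$ is derived using only duplications shorter than $k$, so $N_\infty(k)=N_k(k)$. Apply the theorem to $S_\infty$ and to $S_k$ with $n=k$.
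\end{IEEEproof}

Let $S^{\varepsilon}$ consist of the strings $x$ obtained from $s$ by unrestricted duplications and at most $\varepsilon|x|$ substitutions, in any order. One early substitution may be copied many times, so such a string need not be close to $S_\infty$ in Hamming distance.

\begin{cor}\label{cor:noise}
For $0<\varepsilon\le1/3$, we have $\capc(S^\varepsilon)\le\capc(S_\infty)+O(\eta(1/\varepsilon))$.
\end{cor}
\begin{IEEEproof}
We may assume that $\varepsilon$ is small. Define $R$ by \eqref{eq:R} with $1/\varepsilon$ in place of $m$, so that $\varepsilon R^{6R}\le R^{-2}$. In the proof of Lemma~\ref{lem:cut}, record a substitution as a renewal of the segment that contains it, now allowing one symbol to change. This does not affect the cuts. By \eqref{eq:tail}, that segment has expected length $O(R^{6R})$. So the substitutions add $O(n/R^2)$ to $\mathbb E\Lambda$ and to $\Gamma$, and Lemma~\ref{lem:cut} holds with a larger constant. The proof of Lemma~\ref{lem:count} is unchanged, because every string has a short host when $k=\infty$. Finally, $\alpha(m)\le\capc(S_\infty)$ for every $m$.
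\end{IEEEproof}

\section{Ternary Systems with Duplication Length Four and Five}\label{sec:tern}
In this section $\Sigma=\{0,1,2\}$ and $s=012$. By \cite[Theorem~4]{JFB}, the system $S_4$ is fully expressive.

\begin{thm}\label{thm:tern}
We have $S_4=S_5$ and $0.978<\capc(S_4)<0.9964$.
\end{thm}

We first translate the system into four binary rules. A string is \emph{run-free} if adjacent symbols differ. Let $r(x)$ be the run-free string obtained by shortening each run of $x$ to one symbol. The \emph{code} of a run-free string $x_1\cdots x_{m+2}$ is the string in $\{a,b\}^m$ whose $i$th symbol is $a$ if $x_i=x_{i+2}$ and $b$ otherwise. A run-free ternary string is determined by its first two symbols and its code.

Let $\cE$ be the set of strings obtained from $b$ by the rules
\begin{equation}\label{eq:rules}
\epsilon\to aa,\qquad b\to bbbb,\qquad ab\to ababab,\qquad ba\to bababa,
\end{equation}
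where $\epsilon$ is the empty string. Let $\beta=\limsup_m|\cE\cap\{a,b\}^m|^{1/m}$.

\begin{lem}\label{lem:code}
For $k\in\{4,5\}$, we have $x\in S_k$ if and only if $r(x)$ begins with $01$ and its code lies in $\cE$. Consequently $\capc(S_k)=\log_3(1+\beta)$.
\end{lem}
\begin{IEEEproof}
Duplicating $v$ in $x$ changes $r(x)$ by duplicating $r(v)$, except that the first symbol of $r(v)$ is omitted if $v$ begins and ends with the same symbol. Also, $x$ is obtained from $r(x)$ by duplications of length $1$. So $x\in S_k$ exactly when $r(x)$ can be derived from $012$ through run-free strings.

Such a derivation preserves the first two symbols. Each of its steps duplicates a string $v=v_1v_2\cdots$ that is run-free when read cyclically. Let $f$ be the code of $v$ and let $fg$, with $|g|=2$, be the code of $vv_1v_2$. The duplication replaces $f$ by $fgf$. Conversely, this replacement can be made at any occurrence of $f$, since $f$ determines $v$ up to renaming.

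Up to rotation and renaming, the possible $v$ of length at most $5$ are
\[01,\quad012,\quad0101,\quad0102,\quad01012.\]
The corresponding strings $fg$ are the rotations of
\[aa,\quad bbb,\quad aaaa,\quad abab,\quad aabbb.\]
The first four give the rules \eqref{eq:rules} and the redundant rule $aa\to a^6$. The last gives
\begin{gather*}
aab\to aabbbaab,\qquad abb\to abbbaabb,\qquad bbb\to bbbaabbb,\\
bba\to bbaabbba,\qquad baa\to baabbbaa.
\end{gather*}
Each of these is one application of $b\to bbbb$ followed by one of $\epsilon\to aa$. This proves the first statement.

Restoring the runs gives $\sum_nN_k(n)y^n=\sum_{e\in\cE}(y/(1-y))^{|e|+2}$. The radius of convergence of this series is $1/(1+\beta)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tern}]
Lemma~\ref{lem:code} gives $S_4=S_5$. We show that $1/0.518\le\beta\le1/0.503$, which implies the stated bounds.

A \emph{block} is a string $a^ib$. Let $\bL$, $\bM$, and $\bT$ be the sets of blocks with $i=0$, with $i$ even and positive, and with $i$ odd, respectively. Put $\bP=\bL\cup\bM$. Give a string of length $m$ the weight $z^m$. The total weights of $\bL$, $\bP$, $\bT$, and $\bM$ are then
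\[z,\qquad p=\frac z{1-z^2},\qquad t=\frac{z^2}{1-z^2},\qquad\mu=p-z.\]

\emph{Part 1: Upper bound.}
Let $G=\langle\rho,\tau\mid\rho^3=\tau^2=1\rangle$ be the modular group. Write a string that contains $b$ as $a^ib\,B_1\cdots B_r\,a^j$, with blocks $B_1,\dots,B_r$. Replace each of these $r$ blocks by $\rho$ if it is in $\bP$ and by $\tau$ if it is in $\bT$. Let $\gamma\in G$ be the product. The first rule in \eqref{eq:rules} does not alter this product, the second inserts $\rho^3$, and the last two insert $\tau^2$. Hence $\gamma=1$ on all of $\cE$.

Every $g\in G$ is uniquely a product in which factors $\tau$ alternate with factors $\rho$ or $\rho^2$. Give these three factors the values $0.8$, $0.854$, and $0.924$, respectively. Let $h(g)$ be the product of the values, with $h(1)=1$. Take $z=0.503$, so that $p<0.6734$ and $t<0.3388$. The ratio $(p\,h(g\rho)+t\,h(g\tau))/h(g)$ equals
\[
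\begin{array}{ll}
0.854p+0.8t&\text{if }g=1,\\
0.854p+t/0.8&\text{if the last factor of $g$ is }\tau,\\
(0.924/0.854)p+0.8t&\text{if it is }\rho,\\
p/0.924+0.8t&\text{if it is }\rho^2.
\end{array}
\]
All four numbers are less than $1$. By induction on $r$, the sum of $z^{|B_1\cdots B_r|}h(\gamma)$ over all sequences of $r$ blocks is at most $1$. In particular, the sequences with $\gamma=1$ have total weight at most $1$. Summing over $i$, $j$, and $r$ gives $|\cE\cap\{a,b\}^m|\,z^m\le(m+1)^3$. Thus $\beta\le1/0.503$.

\emph{Part 2: Lower bound.}
Let $\Phi$ be the smallest set of strings that satisfies
\[\Phi=\bP\ \cup\ \bT\,\big(\bP\Phi\Phi\,\cup\,\bT(\bL\Phi\Phi)^*\bT\big)^*\,\bT(\bL\Phi\Phi)^*\bM .\]
After a symbol $b$, the reverses of the rules \eqref{eq:rules} can delete any three consecutive $\bP$-blocks. They can also delete two consecutive $\bT$-blocks that are followed by a block of $\bT$ or $\bM$.

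By induction, each member of $\Phi$ that follows a $b$ reduces to one $\bP$-block. Indeed, in the second alternative the parts $\bP\Phi\Phi$ and $\bL\Phi\Phi$ disappear. This leaves an even number of $\bT$-blocks followed by an $\bM$-block, and the $\bT$-blocks disappear too. Hence $b\Phi bb\subseteq\cE$.

When a member of $\Phi$ is read from the left, the class of the next block always determines the next choice in the grammar. So the grammar is unambiguous. Suppose the total weight $\varphi$ of $\Phi$ is finite at $z=0.518$. Then both stars give convergent geometric series. With $U=1/(1-z\varphi^2)$, we get $\varphi=p+t^2\mu U/(1-p\varphi^2-t^2U)$, that is,
\begin{equation}\label{eq:phi}
(\varphi-p)\big[(1-p\varphi^2)(1-z\varphi^2)-t^2\big]=t^2\mu,
\end{equation}
where $1-p\varphi^2$ and $1-z\varphi^2$ are positive. At this value of $z$,
\[p>0.7079,\qquad (p+z)/2>0.6129,\qquad t^2>0.1344,\qquad t^2\mu>0.0255.\]
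Put $y=1.04(\varphi-p)\ge0$. The inequality of the means and $\varphi^2\ge1.7\varphi-0.7225$ give
\[0<\sqrt{(1-p\varphi^2)(1-z\varphi^2)}\le1-0.6129\varphi^2\le0.7053-y .\]
So the left side of \eqref{eq:phi} is at most $y\,[(0.7053-y)^2-0.1344]/1.04$. On $[0,0.7053]$ this cubic is largest at $y\simeq0.1539$, where it is less than $0.0252$. This contradicts \eqref{eq:phi}. Thus $\varphi$ is infinite, and $\beta\ge1/0.518$.
\end{IEEEproof}

\begin{exm}
The string $012101212$ has code $bababaa$. It lies in $S_4$, since $b\to baa\to bababaa$. The string $0121012$ has code $babab$, for which $\gamma=\tau^2=1$ as well. It is square-free, so it is not in $S_4$. Thus the condition $\gamma=1$ is necessary but not sufficient.\hfill$\square$
\end{exm}

\section{Conclusion}\label{sec:conc}
The capacity of tandem duplication is determined by finite counts, with an error that does not depend on the maximum duplication length. In particular, the unrestricted capacity is computable, and bounded duplications approach it. In the first case beyond the reach of finite automata, the capacity is above $0.978$ but is not full, although the system is fully expressive.

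Two questions stand out. The first is whether the error in Theorem~\ref{thm:main} decays like a power of $n$. The loss in our proof comes from searching many scales for one at which few symbols are duplicated.

The second is whether ternary duplication attains full capacity, as the counts in~\cite{OEIS} suggest for $k=\infty$. By Theorem~\ref{thm:tern}, this would require $k\ge6$. At $k=6$ our invariant breaks down: duplicating $012021$ imposes the relation $(\rho\tau)^2=1$, which makes the group finite. By Corollary~\ref{cor:limit}, the unrestricted capacity is $1$ exactly when the bounded capacities tend to $1$.

\end{document}
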